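\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essliminf}{ess\,liminf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Tail}{\mathrm{Tail}_g}
\newcommand{\cp}{\mathrm{cap}}

\title[Nonlocal potential estimates without doubling]{Wolff potential estimates and Wiener criterion for nonlocal equations without doubling conditions}
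\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish two-sided Wolff potential estimates for nonlocal equations whose Young function need satisfy neither the $\Delta_2$ nor the $\nabla_2$ condition. The constants do not depend on the Young function and stay bounded as the order $s$ tends to one. We then determine exactly for which Young functions the Wiener criterion is valid. For all the others, $t\log t$ growth among them, the regularity of a boundary point can depend on the kernel.
\end{abstract}

\maketitle

\section{Introduction}

Quasilinear equations with measure data have no representation formula, but the size of a solution can still be read off from the measure through the Wolff potential, which goes back to Havin--Maz'ya~\cite{MH72}. Kilpel\"ainen--Mal\'y~\cite{KM92,KM94} bounded $p$-superharmonic functions from both sides by this potential. They deduced that Maz'ya's sufficient condition for boundary regularity~\cite{Maz70} is also necessary, which extended Wiener's theorem~\cite{Wie24}. For local equations with Orlicz growth, see Mal\'y~\cite{Mal03}, Chlebicka--Giannetti--Zatorska-Goldstein~\cite{CGZG}, Lee--Lee~\cite{LL21}, and Chlebicka--Kim--Li--Zhang~\cite{CKLZ26}.

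For equations of fractional $p$-Laplace type, Wolff potential estimates are due to Kuusi--Mingione--Sire~\cite{KMS15}, Kim--Lee--Lee~\cite{KLL23}, and Nguyen--Ok--Song~\cite{NOS24}. The Wiener criterion of \cite{KLL23} has recently been refined by Bj\"orn--Bj\"orn--Kim~\cite{BBK26} and made quantitative by Kim--Lee--Weidner~\cite{KLW26}. The work closest to ours is Kim--Lee--Lee~\cite{KLL25}. It proves both potential estimates and the Wiener criterion for a Young function $G$ whose derivative $g$ satisfies
\begin{equation}\label{eq-pq}
pG(t)\le tg(t)\le qG(t),\qquad t\mapsto g(t)/t^{q-1}\ \text{is non-increasing},
\end{equation}
for some $1<p\le q$. The constants there depend on $p$ and $q$. The lower and upper bounds in \eqref{eq-pq} are the $\nabla_2$ and $\Delta_2$ conditions, and they exclude nearly linear and exponential growth, respectively. Harjulehto--H\"ast\"o--Juusti~\cite{HHJ} proved a Harnack inequality for local non-doubling functionals, but we know of no Wolff potential estimate for nonlocal equations outside the doubling range. In this paper we remove \eqref{eq-pq} from the potential estimates altogether, and we find the necessary and sufficient condition that replaces it in the Wiener criterion.

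Our only assumption on the growth is that
\begin{equation*}
G(t)=\int_0^t g(\tau)\dd\tau,\qquad g:[0,\infty)\to[0,\infty)\ \text{is an increasing homeomorphism}.
\end{equation*}
We extend $g$ as an odd function and $G$ as an even function. Let $n\ge1$ and $0<s_0\le s<1$. A \emph{kernel} is a symmetric measurable function $k$ with $\Lambda^{-1}\le k\le\Lambda$ for some $\Lambda\ge1$. We study
\begin{equation*}
\cL u(x)=2(1-s)\,\mathrm{p.v.}\int_{\R^n}g(D^su)\frac{k(x,y)}{|x-y|^{n+s}}\dd y,\qquad D^su=\frac{u(x)-u(y)}{|x-y|^s}.
\end{equation*}
Apart from the normalizing factor $1-s$, the operator, the tail and the capacity are those of \cite{KLL25}.

\begin{definition}[Wolff potential and tail]
For a nonnegative measure $\mu$ and a function $u$, set
\begin{align*}
\W^\mu(x_0,R)&=\int_0^R\rho^sg^{-1}\left(\frac{\mu(B_\rho(x_0))}{\rho^{n-s}}\right)\frac{\mathrm{d}\rho}{\rho},\\
T(u;x_0,R)&=(1-s)R^s\int_{\R^n\setminus B_R(x_0)}g\left(\frac{|u(y)|}{|y-x_0|^s}\right)\frac{\mathrm{d}y}{|y-x_0|^{n+s}},
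\end{align*}
and $\Tail(u;x_0,R)=R^sg^{-1}(T(u;x_0,R))$.
\end{definition}

Superharmonic functions are defined in Definition~\ref{def-super}. In the next two theorems, $\varepsilon\in(0,1/8)$ and $C\ge1$ depend only on $n$, $s_0$ and $\Lambda$. In particular, they do not depend on $G$.

\begin{theorem}[Pointwise upper bound]\label{thm-upper}
Let $u$ be superharmonic and nonnegative in $B_R(x_0)$, and put
\begin{equation*}
f=g\Big(160R^{-s}\inf_{B_{\varepsilon R}(x_0)}u\Big)+T(4u_-;x_0,R).
\end{equation*}
Then $\mu=\cL u$ is a nonnegative Radon measure, $\mu(B_{\varepsilon R}(x_0))\le CR^{n-s}f$, and
\begin{equation}\label{eq-upper}
u(x_0)\le C\left(\W^{C\mu}(x_0,\varepsilon R)+R^sg^{-1}(Cf)\right).
\end{equation}
\end{theorem}

\begin{theorem}[Pointwise lower bound]\label{thm-lower}
For $u$ and $\mu$ as in Theorem~\ref{thm-upper},
\begin{equation*}
\W^{\mu/C}(x_0,\varepsilon R)\le C\left(u(x_0)+\Tail(8u_-;x_0,R)\right).
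\end{equation*}
\end{theorem}

Some constants now sit inside $g^{-1}$. The following corollary says precisely when they can be taken out.

\begin{corollary}\label{cor-nabla}
Suppose that for some $L>1$
\begin{equation}\label{eq-nabla}
g(Lt)\ge2g(t)\quad\text{for all }t\ge0.
\end{equation}
Then, for $u$ and $\mu$ as in Theorem~\ref{thm-upper} and some $C=C(n,s_0,\Lambda,L)$,
\begin{align}
u(x_0)&\le C\Big(\inf_{B_{R/2}(x_0)}u+\W^\mu(x_0,R)+\Tail(8u_-;x_0,R)\Big),\label{eq-upper2}\\
\W^\mu(x_0,R/2)&\le C\big(u(x_0)+\Tail(8u_-;x_0,R)\big).\label{eq-lower2}
\end{align}
Conversely, if for each constant kernel \eqref{eq-lower2} holds with some $C$ independent of $u$, then \eqref{eq-nabla} holds for some $L$.
\end{corollary}

The inequality $pG(t)\le tg(t)$ gives $g(Lt)\ge G(Lt)/(Lt)\ge2^{-p}L^{p-1}g(t)$ for $L\ge2$, and hence \eqref{eq-nabla} with $L=L(p)$. So Corollary~\ref{cor-nabla} contains Theorems~1.2 and~1.3 of \cite{KLL25}. It needs no hypothesis involving $q$, and only the negative part of $u$ enters the tail.

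We turn to the Dirichlet problem in a bounded open set $\Omega$. Let $\vartheta$ be bounded and continuous on $\R^n$, with finite energy in $\Omega$. The energy space need not be reflexive, so we define the solution $H\vartheta$ as the common limit of all minimizing sequences that agree with $\vartheta$ outside compact subsets of $\Omega$; see Lemma~\ref{lem-DP}. A point $x_0\in\partial\Omega$ is \emph{regular} if $H\vartheta$ has essential limit $\vartheta(x_0)$ at $x_0$ for every such $\vartheta$. Under \eqref{eq-pq} this is the notion used in \cite{KLL25}, by Remark~1.5~(ii) there.

For a compact subset $K$ of an open set $U$ and a height $\lambda>0$, let
\begin{equation*}
\cp^\lambda(K,U)=\inf\{\varrho(\lambda\phi):\phi\in C_c^\infty(U),\ \phi\ge1\text{ on }K\},\qquad\varrho(v)=(1-s)\iint G(D^sv)\frac{\mathrm{d}x\dd y}{|x-y|^n}.
\end{equation*}
Thus $\cp^1$ is the usual $(s,G)$-capacity. The Wiener integral at height $\lambda$ is
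\begin{equation*}
I(\lambda)=\int_0^1\rho^sg^{-1}\left(\frac{\cp^\lambda(\overline{B_\rho(x_0)}\setminus\Omega,B_{2\rho}(x_0))}{\rho^{n-s}}\right)\frac{\mathrm{d}\rho}{\rho}.
\end{equation*}
Whether $I(1)$ decides regularity turns out to depend on the function
\begin{equation*}
\Theta(z)=\int_{\{t>1\,:\,g(t)<z\}}g(t)^{-\frac{s}{n-s}}\dd t.
\end{equation*}

\begin{theorem}[Wiener criterion]\label{thm-Wiener}
For given $n$, $s$ and $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a constant $C_\Theta$ such that
\begin{equation}\label{eq-D}
\Theta(2z)\le C_\Theta(1+\Theta(z))\quad\text{for all }z>0.
\end{equation}
\item For every kernel and every bounded open set $\Omega$, a point $x_0\in\partial\Omega$ is regular if and only if $I(1)=\infty$.
\item For every bounded open set, the set of regular boundary points is the same for all kernels.
\end{enumerate}
\end{theorem}

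Without \eqref{eq-D} we still have the following two tests.

\begin{theorem}\label{thm-tests}
There is $\lambda_0=\lambda_0(n,s_0,\Lambda)$ such that, for every $G$, a point $x_0\in\partial\Omega$ is regular if $I(\lambda)=\infty$ for all $\lambda>0$, and irregular if $I(\lambda_0)<\infty$.
\end{theorem}

\begin{remark}
We add some comments on Theorem~\ref{thm-Wiener}.
\begin{enumerate}[(i)]
\item Condition \eqref{eq-D} holds if $\Theta$ is bounded. It also holds if \eqref{eq-nabla} is true for large $t$, since the substitution $t\mapsto Lt$ then gives $\Theta(2z)\le C+L\Theta(z)$. So Theorem~1.4 of \cite{KLL25} is a special case, and no upper bound on the growth is needed.
\item Condition \eqref{eq-D} forces $\Theta$ to grow at most polynomially. It fails for $g(t)=\log(1+t)$, where $\Theta(z)\ge(e^z-2)z^{-s/(n-s)}$.
\item When \eqref{eq-D} fails, no criterion involving only $\Omega$, $s$ and $G$ can hold for all kernels. We do not characterize the regular points of an individual kernel in that case.
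\item An integral of the same type as $\Theta$ defines the optimal Sobolev conjugate of Alberico--Cianchi--Pick--Slav\'ikov\'a~\cite{ACPS21}.
\end{enumerate}
\end{remark}

The proofs in \cite{KLL25} use Moser's iteration and move constants in and out of $g$, which is impossible here. We work instead with the flux of $u$ through its level sets and combine it with an isoperimetric inequality. This idea is classical for global estimates; see Talenti~\cite{Tal79} and Cianchi--Maz'ya~\cite{CM17}. To localize it, we prove a Caccioppoli inequality whose cut-off has a different slope at each level, and we run De Giorgi's iteration along levels adapted to $g$. The summation over shrinking balls then follows the pattern of \cite{KM92,KM94,KLL25}.

Section~\ref{sec-prelim} contains the definitions and the local estimates. Theorems~\ref{thm-upper} and~\ref{thm-lower} are proved in Sections~\ref{sec-upper} and~\ref{sec-lower}. Section~\ref{sec-cap} treats the Dirichlet problem, capacities and potentials, and Section~\ref{sec-Wiener} proves Theorems~\ref{thm-Wiener} and~\ref{thm-tests}. Two inequalities that do not involve the equation are proved in the appendix.

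\section{Preliminaries}\label{sec-prelim}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $s_0$ and $\Lambda$. We take $x_0=0$ and write $B_r=B_r(0)$ and $T(u;R)=T(u;0,R)$. Infima of functions are essential infima.

\subsection{Growth function}

Monotonicity and convexity give, for $a,b\ge0$,
\begin{equation}\label{eq-alg}
g(a+b)\le g(2a)+g(2b),\qquad G(a)\le ag(a)\le G(2a),\qquad g(a)(b-a)\le G(b).
\end{equation}
The last inequality implies that any two functions $u$ and $\psi$ satisfy
\begin{equation}\label{eq-add}
g(D^su)\,D^s(\psi-u)_+\le G(D^s\psi).
\end{equation}
We also need the inequality
\begin{equation}\label{eq-lattice}
G(D^s(u\vee v))+G(D^s(u\wedge v))\le G(D^su)+G(D^sv)
\end{equation}
of \cite[Lemma~A.3]{KLL25}, whose proof uses only that $g$ is increasing. Finally, for $d>0$,
\begin{equation}\label{eq-kernel}
\min\Big\{1,\frac{|z|}d\Big\}\le\frac{|z|^s}{d^s},\qquad(1-s)\int_{\R^n}\min\Big\{1,\frac{|z|}d\Big\}\frac{\mathrm{d}z}{|z|^{n+s}}\le\frac C{d^s}.
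\end{equation}

\subsection{Supersolutions and superharmonic functions}

Write $\mathrm{d}\nu=(1-s)|x-y|^{-n}\dd x\dd y$ and
\begin{equation*}
J(x,y)=(1-s)g(D^su)\frac{k(x,y)}{|x-y|^{n+s}},\qquad\cE(u,\varphi)=\iint J(x,y)(\varphi(x)-\varphi(y))\dd x\dd y.
\end{equation*}
The symbol $\iint_>$ denotes the Lebesgue integral over the pairs with $u(x)>u(y)$. On these pairs $J>0$, and $\cE(u,\varphi)=2\iint_>J\,(\varphi(x)-\varphi(y))$.

\begin{definition}\label{def-super}
Let $u$ be measurable, bounded above in $\R^n$, and locally bounded in an open set $\Omega$. It is a \emph{supersolution} in $\Omega$ if
\begin{equation*}
\iint_{D\times D}g(D^su)D^su\dd\nu<\infty\quad\text{and}\quad\int_{\R^n}g\left(\frac{\lambda u_-(y)}{(1+|y|)^s}\right)\frac{\mathrm{d}y}{(1+|y|)^{n+s}}<\infty
\end{equation*}
for all $D\Subset\Omega$ and $\lambda>0$, and $\cE(u,\varphi)\ge0$ for all nonnegative $\varphi\in C_c^\infty(\Omega)$.

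A function $u$ that is finite a.e.\ is \emph{superharmonic} in $\Omega$ if $u\wedge m$ is a supersolution in $\Omega$ for all large $m$. Its value at a specified point $x\in\Omega$ always means $\essliminf_{y\to x}u(y)$.
\end{definition}

Corollary~\ref{cor-density} shows that this convention changes $u$ only on a null set. Under \eqref{eq-pq}, a superharmonic function in the sense of \cite{KLL25} equals its essential lower limit everywhere, and its truncations are supersolutions \cite[Theorems~6.1 and~6.5]{KL23}. It is therefore covered by our definition.

For a supersolution, $\cE(u,\varphi)$ converges absolutely by \eqref{eq-alg}. It is a nonnegative distribution, so it is represented by a Radon measure $\mu=\cL u$.

\begin{lemma}\label{lem-test}
Let $u$ be a supersolution in $\Omega$. Let $\varphi(x)=\Psi(x,u(x))$, where $\Psi$ is locally Lipschitz and vanishes for $x$ outside a compact subset of $\Omega$. If $\eta_1\le\varphi\le\eta_2$ a.e.\ with $\eta_1,\eta_2\in C_c(\Omega)$, then $\cE(u,\varphi)$ converges absolutely and
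\begin{equation*}
\int\eta_1\dd\mu\le\cE(u,\varphi)\le\int\eta_2\dd\mu.
\end{equation*}
\end{lemma}

\begin{proof}
The inequalities hold for the mollifications of $\eta_1$, $\varphi$ and $\eta_2$. So it suffices to show that $\cE(u,\varphi_\delta)\to\cE(u,\varphi)$ for the mollifications $\varphi_\delta$. Take open sets $D\Subset D'\Subset\Omega$ with $\operatorname{supp}\varphi\subset D$. Outside $D\times D$, dominated convergence applies by the condition on $u_-$.

On $D'\times D'$ we have $|D^s\varphi|\le A\max\{|D^su|,|x-y|^{1-s}\}$ for some $A$. Hence $G(D^s\varphi/A)\mathbf{1}_{D'\times D'}\in L^1(\nu)$. By Jensen's inequality, $G(D^s\varphi_\delta/A)$ is bounded on $D\times D$ by an average of translates of this function along the diagonal. These averages converge in $L^1(\nu)$. Since
\begin{equation*}
|g(D^su)D^s\varphi_\delta|\le Ag(D^su)D^su+AG(D^s\varphi_\delta/A)
\end{equation*}
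by \eqref{eq-alg}, the generalized dominated convergence theorem finishes the proof.
\end{proof}

\subsection{Local behavior of supersolutions}

For $a<b$ let $\tau_{a,b}(t)=\min\{1,(t-a)_+/(b-a)\}$. The \emph{mean flux} of $u$ in a ball $B$ between the levels $a$ and $b$ is
\begin{equation*}
F(a,b;B)=\iint_{B\times B}|J|\,|\tau_{a,b}(u(x))-\tau_{a,b}(u(y))|\dd x\dd y.
\end{equation*}
Note that $(b-a)F(a,b;B)$ is an additive function of the interval $(a,b)$. The following isoperimetric inequality holds for every measurable $u$. It is proved in the appendix.

\begin{lemma}\label{lem-iso}
Let $P=B\cap\{u\le a\}$ and $Q=B\cap\{u\ge b\}$, and let $\rho>0$ and $\kappa\in(0,1]$. Suppose that $\min\{|P|,|Q|\}\ge\kappa\rho^n$ and $\min\{|B\setminus P|,|B\setminus Q|\}\le\rho^n$. Then
\begin{equation*}
F(a,b;B)\ge c_\kappa\rho^{n-s}g\left(c_\kappa\frac{b-a}{\rho^s}\right),\qquad c_\kappa=c(n,\Lambda,\kappa).
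\end{equation*}
\end{lemma}

The upper bound for the flux is a Caccioppoli inequality with several layers.

\begin{lemma}\label{lem-Cacc}
Let $u$ be superharmonic and nonnegative in $B_R$. Consider levels $0=t_0<\dots<t_{N+1}$, radii $R/2\ge R_0>\dots>R_{N+1}>0$, and widths $e_0,\dots,e_N>0$ such that $e_i\le R_m-R_{m+1}$ whenever $m\le\min\{i+1,N\}$. With $A_i=B_{R_i}\cap\{t_i\le u<t_{i+1}\}$, we have
\begin{equation*}
F(t_N,t_{N+1};B_{R_{N+1}})\le C\sum_{i=0}^N|A_i|\left[\frac1{e_i^s}\,g\left(2\sum_{m=0}^i\frac{t_{m+1}-t_m}{e_m^s}\right)+\frac{T(4u_-;R)}{R^s}\right].
\end{equation*}
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume that $u$ is a supersolution. Let $\Phi=\sum_{i=0}^N\tau_{t_i,t_{i+1}}$. Let $\zeta$ be the radial function that equals $i$ on $\partial B_{R_i}$, is affine in $|x|$ between these spheres, and is constant outside $B_{R_0}$ and inside $B_{R_{N+1}}$. We test with
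\begin{equation*}
\varphi=\tau_{0,1}(\zeta-\Phi(u)),
\end{equation*}
which equals $1-\tau_{t_N,t_{N+1}}(u)$ in $B_{R_{N+1}}$. Lemma~\ref{lem-test} gives $\cE(u,\varphi)\ge0$, so
\begin{equation}\label{eq-balance}
\tfrac12F(t_N,t_{N+1};B_{R_{N+1}})\le\iint_>J\,(\varphi(y)-\varphi(x))_+\le\iint_>J\,(\varphi(x)-\varphi(y))_+.
\end{equation}

Consider a pair with $u(x)>u(y)$ and $\varphi(x)>\varphi(y)$. Then $\zeta(x)>\Phi(u(x))$, so $x\in A_i$ for some $i$. Since $\Phi(u(y))\le\Phi(u(x))<i+1$, replacing $\zeta$ by $\zeta\wedge(i+2)$ changes neither $\varphi(x)$ nor $\varphi(y)$. The function $\zeta\wedge(i+2)$ has Lipschitz constant at most $1/e_i$. Therefore
\begin{equation*}
\varphi(x)-\varphi(y)\le\min\{1,|x-y|/e_i\}.
\end{equation*}
Next pick $\sigma$ with $\varphi(y)<\sigma<\varphi(x)$. Then $\zeta(y)-\sigma<\Phi(u(y))\le\Phi(u(x))<\zeta(x)-\sigma$, and hence
\begin{align*}
u(x)-u_+(y)&=\sum_{m=0}^i(t_{m+1}-t_m)\big[\tau_{m,m+1}(\Phi(u(x)))-\tau_{m,m+1}(\Phi(u(y)))\big]\\
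&\le\sum_{m=0}^i(t_{m+1}-t_m)\big[\tau_{m,m+1}(\zeta(x)-\sigma)-\tau_{m,m+1}(\zeta(y)-\sigma)\big].
\end{align*}
The last bracket depends only on $\zeta\wedge(m+2)$, so it is at most $\min\{1,|x-y|/e_m\}$. Also $u_-(y)=0$ unless $|y|\ge R$, in which case $|x-y|\ge|y|/2$. Thus
\begin{equation*}
g(D^su)\le g\left(2\sum_{m=0}^i\frac{t_{m+1}-t_m}{e_m^s}\right)+g\left(\frac{4u_-(y)}{|y|^s}\right).
\end{equation*}
We insert these bounds in \eqref{eq-balance} and integrate in $y$ using \eqref{eq-kernel}.
\end{proof}

We now introduce the levels adapted to $g$. Let $\Gamma=2/c_\kappa$ with $\kappa=4^{-n}$. Let $\theta\le1/4$ be a small constant with $\theta^{2n}\le|B_{1/8}|/2$. We shall impose finitely many further smallness conditions on $\theta$, all depending only on $n$, $s_0$ and $\Lambda$. Constants written in front of a power of $\theta$ do not depend on $\theta$. Given $l\in\R$ and $r,M>0$, set
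\begin{equation}\label{eq-levels}
\rho_i=\theta^24^{-i}r,\quad d_i=\theta2^{-i}r,\quad\xi_i=g^{-1}\left(\frac{\Gamma M}{\rho_i^{n-s}}\right),\quad l_0=l,\quad l_{i+1}=l_i+\Gamma\rho_i^s\xi_i.
\end{equation}
Since $\xi_i$ increases and $\rho_i/d_i=\theta2^{-i}$, for small $\theta$ we have
\begin{equation}\label{eq-sums}
\sum_{m=0}^i\frac{l_{m+1}-l_m}{d_m^s}\le C\theta^s\xi_i\le\frac{\xi_i}{32},\qquad\sum_{i=0}^\infty\frac{\rho_i^n}{d_i^s}\,g(\xi_i)\le C\theta^sM.
\end{equation}
Moreover, for any ball $B$ of radius at least $r$,
\begin{equation}\label{eq-step}
|B\cap\{u>l_i\}|\le\rho_i^n\ \text{ and }\ F(l_i,l_{i+1};B)\le M\quad\Longrightarrow\quad|B\cap\{u\ge l_{i+1}\}|\le\rho_{i+1}^n.
\end{equation}
Indeed, otherwise Lemma~\ref{lem-iso} would give $F(l_i,l_{i+1};B)\ge c_\kappa\rho_i^{n-s}g(\xi_i)=2M$.

\begin{definition}\label{def-control}
We say that $u$ is \emph{$(l,M)$-controlled in $B_r$} if, with the levels \eqref{eq-levels},
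\begin{enumerate}[(a)]
\item $|B_r\cap\{u>l\}|\le(\theta^2r)^n$;
\item $F(l_i,l_{i+1};B_r)\le M$ for all $i\ge0$;
\item $\displaystyle S(l,r):=(1-s)r^n\int_{\R^n\setminus B_r}g\left(\frac{(u(y)-l)_+}{(|y|-r/2)^s}\right)\frac{\mathrm{d}y}{|y|^{n+s}}\le M$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-flux}
If \textup{(a)} and \textup{(b)} hold and $A=B_r\cap\{u>l\}$, then
\begin{equation*}
\iint_{A\times A}|J|\min\Big\{1,\frac{|x-y|}r\Big\}\dd x\dd y+\frac1{r^s}\int_Ag\left(\frac{32(u-l)}{r^s}\right)\mathrm{d}x\le C\theta^sM.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq-step}, $|B_r\cap\{u>l_i\}|\le\rho_i^n$ for all $i$. So the sets $A_i=B_r\cap\{l_i<u\le l_{i+1}\}$ cover almost all of $A$. By \eqref{eq-sums}, $32(u-l)/r^s\le\xi_i$ on $A_i$, and the bound for the second term follows.

For the first term, let $x\in A_i$ and $l<u(y)<u(x)$, and put $\delta_m=\tau_{l_m,l_{m+1}}(u(x))-\tau_{l_m,l_{m+1}}(u(y))$. If $\delta_m\le|x-y|/d_m$ for all $m$, then $D^su\le\xi_i$ by \eqref{eq-kernel} and \eqref{eq-sums}. Such pairs contribute at most $Cr^{-s}\sum_i\rho_i^ng(\xi_i)\le C\theta^sM$. The other pairs satisfy $|x-y|\le\sum_md_m\delta_m$, so by (b) they contribute at most $M\sum_md_m/r=2\theta M$.
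\end{proof}

Next comes a lemma of De Giorgi type.

\begin{lemma}\label{lem-DG}
Let $u$ be superharmonic and nonnegative in $B_R$, and let $r\le R/4$. If $a>\inf_{B_r}u$ and $T(4u_-;R)\le g(a/r^s)$, then $|B_{2r}\cap\{u<2a\}|>(\theta^2r)^n$.
\end{lemma}

\begin{proof}
Let $B^i=B_{(1+2^{-i})r}$ and $a_i=(1+2^{-is})a$. Suppose that $|B^i\cap\{u<a_i\}|\le\rho_i^n$. Lemma~\ref{lem-Cacc} with $N=0$, $t_1=a_i$ and $e_0=2^{-i-1}r$ gives
\begin{equation*}
F(a_{i+1},a_i;B^{i+1})\le C2^{is}F(0,a_i;B^{i+1})\le C\theta^{2s}\rho_i^{n-s}g(8\cdot2^{is}a/r^s).
\end{equation*}
If $|B^{i+1}\cap\{u<a_{i+1}\}|>\rho_{i+1}^n$, then Lemma~\ref{lem-iso} bounds the left-hand side from below by $c\rho_i^{n-s}g(c\theta^{-2s}2^{is}a/r^s)$, with $c$ independent of $\theta$. This is impossible for small $\theta$. So, if the lemma were false, induction would give $u\ge a$ a.e.\ in $B_r$, a contradiction.
\end{proof}

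\begin{corollary}\label{cor-density}
Let $u$ be superharmonic near $0$, with $u(0)<\infty$, and let $\gamma>0$. Then $|B_\rho\cap\{u<u(0)+\gamma\}|\ge c\rho^n$ for all small $\rho$. In particular, a superharmonic function equals its essential lower limit a.e.
\end{corollary}

\begin{proof}
Choose $R$ with $\inf_{B_R}u>u(0)-\gamma/2$. Apply Lemma~\ref{lem-DG} to $u-\inf_{B_R}u$ with $a=\gamma/2$ and small $r=\rho/2$. The last assertion follows by considering points of approximate continuity.
\end{proof}

The following proposition takes the place of the weak Harnack inequality.

\begin{proposition}\label{prop-key}
There is $\varepsilon_1=\varepsilon_1(n,s_0,\Lambda)\in(0,1/8)$ with the following property. Let $u$ be superharmonic and nonnegative in $B_R$, let $r=\varepsilon_1R$, and let
\begin{equation*}
f>g\Big(160R^{-s}\inf_{B_r}u\Big)+T(4u_-;R).
\end{equation*}
Then $u$ is $(l,CR^{n-s}f)$-controlled in $B_r$ for some $l\le R^sg^{-1}(Cf)$. Moreover, every nonnegative $\varphi\in C_c^\infty(B_{7r/8})$ satisfies
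\begin{equation}\label{eq-L1}
\iint|J|\,|\varphi(x)-\varphi(y)|\dd x\dd y\le CR^{n-s}f\,r\|\nabla\varphi\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
Define $a$ by $g(160a/R^s)=f$. If $\varepsilon_1^{s_0}\le1/160$, Lemma~\ref{lem-DG} applies and gives $|B_{2r}\cap\{u<2a\}|>\rho_0^n$.

\emph{Step 1: choice of $l$.} For a large integer $N$, define $b_0=4a<b_1<\dots<b_N$ by $g(40b_i/R^s)=N^if$. Choose $i<N$ with $|B_R\cap\{b_i\le u<b_{i+1}\}|\le|B_R|/N$, and put $l=b_{i+1}$. We apply Lemma~\ref{lem-Cacc} with the levels $0,b_i$, and again with the levels $0,b_i,l$, using the radii $R/2,3R/8,R/4$ and widths $R/8$. This gives
\begin{equation*}
F(2a,l;B_{2r})\le2F(0,l;B_{R/4})\le CR^{n-s}\left[g\Big(\frac{16b_i}{R^s}\Big)+\frac1Ng\Big(\frac{16l}{R^s}\Big)+f\right]\le CR^{n-s}N^if.
\end{equation*}
If $|B_{2r}\cap\{u\ge l\}|>\rho_0^n$, then Lemma~\ref{lem-iso} with $\rho^n=|B_{2r}|$ gives $F(2a,l;B_{2r})\ge c_1r^{n-s}g(c_1l/r^s)$, where $c_1=c_1(n,\Lambda,\theta)$. Fix $\varepsilon_1$ so small that also $c_1\varepsilon_1^{-s_0}\ge40$. The lower bound is then at least $c_1\varepsilon_1^nR^{n-s}N^{i+1}f$, and we fix $N$ so large that this contradicts the upper bound. Hence
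\begin{equation*}
|B_{2r}\cap\{u\ge l\}|\le\rho_0^n,\qquad g(40l/R^s)\le Cf.
\end{equation*}

\emph{Step 2: properties \textup{(a)} and \textup{(b)}.} Let $M\ge C_1R^{n-s}f$, with $C_1$ to be chosen, and let $B^i=B_{(1+2^{-i})r}$. Suppose that $|B^i\cap\{u\ge l_i\}|\le\rho_i^n$ for all $i\le j$. By Step~1 this is true for $j=0$. Apply Lemma~\ref{lem-Cacc} with
\begin{align*}
&\text{levels}&&0,\ (1-\varepsilon_1)l,\ l_0,\ \dots,\ l_{j+1},\\
&\text{radii}&&R/2,\ 3R/8,\ 2r,\ \dots,\ (1+2^{-j-1})r,\\
&\text{widths}&&R/8,\ r/2,\ d_0,\ \dots,\ d_j.
\end{align*}
The first two layers contribute at most $10l/R^s$ to the inner sum of that lemma. So \eqref{eq-alg} and \eqref{eq-sums} yield
\begin{equation*}
F(l_j,l_{j+1};B^{j+1})\le C_2R^{n-s}f+C\sum_{i=0}^j\frac{\rho_i^n}{d_i^s}\left[g\Big(\frac{40l}{R^s}\Big)+g(\xi_i)\right]\le C_3R^{n-s}f+C\theta^sM.
\end{equation*}
Here only $C_2$ and $C_3$ depend on $\theta$, $\varepsilon_1$ and $N$. The right-hand side is at most $M$ if $C\theta^s\le1/2$ and $C_1=2C_3$. Now \eqref{eq-step} continues the induction. Thus (a) and (b) hold for every $M\ge C_1R^{n-s}f$.

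\emph{Step 3: proof of \eqref{eq-L1}.} We claim that
\begin{equation}\label{eq-out}
\iint_>J\min\{1,|x-y|/r\}\mathbf{1}_{B_{7r/8}}(x)\le CR^{n-s}f.
\end{equation}
We use Lemma~\ref{lem-flux} with $M=C_1R^{n-s}f$ and divide the pairs into three groups.

If $u(y)>l$, then either $x,y\in A$, or $|x-y|\ge r/8$ and $D^su\le8(u(x)-l)/r^s$. Lemma~\ref{lem-flux} covers both cases.

If $u(y)\le l$ and $y\in B_{R/4}$, put $\delta=\tau_{0,2l}(u(x))-\tau_{0,2l}(u(y))$. The pairs with $\delta\ge|x-y|/R$ contribute at most $\varepsilon_1^{-1}F(0,2l;B_{R/4})\le CR^{n-s}f$, by Lemma~\ref{lem-Cacc}. The others have $\delta<1/2$, so $u(x)<2l$ and $D^su=2l\delta/|x-y|^s\le2l/R^s$. For them we use \eqref{eq-kernel}.

If $u(y)\le l$ and $y\notin B_{R/4}$, then $|x-y|\ge|y|/2\ge R/8$ and
\begin{equation*}
g(D^su)\le g\Big(\frac{32l}{R^s}\Big)+g\Big(\frac{32(u(x)-l)_+}{r^s}\Big)+g\Big(\frac{4u_-(y)}{|y|^s}\Big).
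\end{equation*}
Each term contributes at most $CR^{n-s}f$. This proves \eqref{eq-out}.

The second inequality in \eqref{eq-balance} holds for every nonnegative $\varphi\in C_c^\infty(B_R)$ and every truncation $u\wedge m$ with $m$ large. By monotone convergence it holds for $u$. Together with \eqref{eq-out} it gives \eqref{eq-L1}.

\emph{Step 4: property \textup{(c)}.} Use \eqref{eq-L1} with a cut-off $\varphi$ equal to $1$ in $B_{3r/4}$. For $|y|>r$, consider the ball of radius $r/8$ centered at $5ry/(8|y|)$. Its points $x$ lie in $B_{3r/4}$ and satisfy $|x-y|\le|y|-r/2$. By (a), $u\le l$ on at least half of this ball. Hence $S(l,r)\le CR^{n-s}f$.
\end{proof}

\section{Potential upper bound}\label{sec-upper}

We first check that the Riesz measure exists.

\begin{lemma}\label{lem-Riesz}
If $u$ is superharmonic in $\Omega$, then $\cE(u,\varphi)=\int\varphi\dd\mu$ for all $\varphi\in C_c^\infty(\Omega)$, where $\mu$ is a nonnegative Radon measure. Moreover, $\cL(u\wedge m)\to\mu$ weakly as $m\to\infty$.
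\end{lemma}

\begin{proof}
Locally $u$ is nonnegative after adding a constant. So \eqref{eq-L1} and a partition of unity show that $\cE(u,\varphi)$ converges absolutely. Truncation does not increase $|J|$, so $\cE(u\wedge m,\varphi)\to\cE(u,\varphi)$ by dominated convergence.
\end{proof}

The control of Definition~\ref{def-control} passes to smaller balls, and only the measure can increase the ratio $M/r^{n-s}$.

\begin{lemma}\label{lem-iterate}
Let $u$ be superharmonic and $(l,M)$-controlled in $B_r$. Then $u$ is $(l_1,M')$-controlled in $B_{r/4}$, where $l_1$ is given by \eqref{eq-levels} and $M'=\max\{4^{s-n}M,2\mu(B_{r/2})\}$.
\end{lemma}

\begin{proof}
Property (a) follows from \eqref{eq-step}. For (b), let $b>a\ge l$. Take $\eta\in C_c^\infty(B_{r/2})$ with $0\le\eta\le1$, $\eta=1$ in $B_{r/4}$ and $|\nabla\eta|\le C/r$. The function $\varphi=\eta\,\tau_{a,b}(u)$ satisfies
\begin{equation*}
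\varphi(x)-\varphi(y)=\eta(x)\big[\tau_{a,b}(u(x))-\tau_{a,b}(u(y))\big]+\tau_{a,b}(u(y))\big[\eta(x)-\eta(y)\big].
\end{equation*}
We apply Lemma~\ref{lem-test} to $u\wedge m$ with $\eta_2=\eta$ and let $m\to\infty$. This gives
\begin{equation*}
F(a,b;B_{r/4})\le\mu(B_{r/2})+2\iint_>J\,(\eta(y)-\eta(x))_+\mathbf{1}_{\{u(y)>l\}}.
\end{equation*}
The part of the integral with $x\in B_r$ is at most $C\theta^sM$, by Lemma~\ref{lem-flux}. In the remaining part $|x-y|\ge|x|-r/2$, so by (a) and (c) it is at most $C\theta^{2n}M$. For small $\theta$ we get $F(a,b;B_{r/4})\le\mu(B_{r/2})+4^{-n}M/2\le M'$.

For (c), we split the integral at $|y|=r$ and use Lemma~\ref{lem-flux} again. For small $\theta$,
\begin{equation*}
S(l_1,r/4)\le4^{-n}S(l,r)+\frac C{r^s}\int_{B_r}g\left(\frac{8(u-l)_+}{r^s}\right)\mathrm{d}y\le(4^{-n}+C\theta^s)M\le M'.\qedhere
\end{equation*}
\end{proof}

The constant $\theta$ is now fixed, and we set $\varepsilon=3\varepsilon_1/4$.

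\begin{proof}[Proof of Theorem~\ref{thm-upper}]
By continuity of $g^{-1}$, it suffices to prove the theorem with $f$ replaced by any larger number. Then Proposition~\ref{prop-key} applies. Taking $\varphi=1$ on $B_{3r/4}=B_{\varepsilon R}$ in \eqref{eq-L1} gives the bound for $\mu(B_{\varepsilon R})$.

Let $r_j=4^{-j}r$. By Proposition~\ref{prop-key} and Lemma~\ref{lem-iterate}, $u$ is $(\ell_j,r_j^{n-s}f_j)$-controlled in $B_{r_j}$, where $\ell_0\le R^sg^{-1}(Cf)$, $f_0\le Cf$, and
\begin{equation*}
0\le\ell_{j+1}-\ell_j\le Cr_j^sg^{-1}(Cf_j),\qquad f_{j+1}=\max\{f_j,m_j\},\qquad m_j=\frac{2\mu(B_{r_j/2})}{r_{j+1}^{n-s}}.
\end{equation*}
Property (a) gives $\inf_{B_{r_j}}u\le\ell_j$. Since $g^{-1}(Cf_j)\le g^{-1}(Cf_0)+\sum_{i<j}g^{-1}(Cm_i)$, we obtain
\begin{equation*}
u(0)\le\lim_{j\to\infty}\ell_j\le CR^sg^{-1}(Cf)+C\sum_{i=0}^\infty r_i^sg^{-1}(Cm_i).
\end{equation*}
After enlarging $C$, the $i$th term of the sum is at most $C$ times the part of $\W^{C\mu}(0,\varepsilon R)$ with $r_i/2<\rho<3r_i/4$. This proves \eqref{eq-upper}.
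\end{proof}

\section{Potential lower bound}\label{sec-lower}

The next lemma sums the tails. It will be used again in Section~\ref{sec-Wiener}.

\begin{lemma}\label{lem-tails}
Let $u\ge0$ in $B_R$ be finite a.e. Put $\kappa=\varepsilon/8$, $r_j=\kappa^jR$ and $a_j=\inf_{B_{r_j}}u$. There are numbers $\delta_j\ge a_{j+1}-a_j$ such that
\begin{equation*}
\sum_{j=0}^\infty\delta_j\le C\lim_{j\to\infty}a_j\qquad\text{and}\qquad(u(y)-a_j)_-\le\delta_j\frac{|y|^s}{r_j^s}+u_-(y)\quad\text{for a.e.\ }y.
\end{equation*}
\end{lemma}

\begin{proof}
Put $a_{-1}=0$, $r_{-1}=\infty$ and $\delta_j=\sum_{i=-1}^j\kappa^{s(j-i-1)}(a_{j+1}-a_i)$. If $r_{i+1}\le|y|<r_i$ with $i<j$, then $a_j-u_+(y)\le a_j-a_i\le\delta_j|y|^s/r_j^s$. In $\sum_j\delta_j$, each increment $a_{m+1}-a_m$ has total weight at most $\sum_{i\le m\le j}\kappa^{s(j-i-1)}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
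We apply the bound for the measure in Theorem~\ref{thm-upper} to $u-a_j$ in $B_{r_j}$. By Lemma~\ref{lem-tails} and \eqref{eq-alg},
\begin{equation*}
\inf_{B_{\varepsilon r_j}}(u-a_j)\le\delta_j,\qquad T(4(u-a_j)_-;r_j)\le Cg(8\delta_j/r_j^s)+T(8u_-;R).
\end{equation*}
Hence $\mu(B_{\varepsilon r_j})\le Cr_j^{n-s}\max\{g(160\delta_j/r_j^s),T(8u_-;R)\}$. For $\varepsilon r_{j+1}<\rho\le\varepsilon r_j$ and a larger $C$, it follows that
\begin{equation*}
\rho^sg^{-1}\left(\frac{\mu(B_\rho)}{C\rho^{n-s}}\right)\le160\delta_j+\kappa^{js}\,\Tail(8u_-;0,R).
\end{equation*}
We integrate against $\mathrm{d}\rho/\rho$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of \eqref{eq-upper2} and \eqref{eq-lower2}]
Here constants may depend on $L$. By \eqref{eq-nabla}, $g^{-1}(2t)\le Lg^{-1}(t)$. For $|z|\le R/2$, put $\rho=\varepsilon R/2$ and
\begin{equation*}
m(z)=\inf_{B_\rho(z)}u+\Tail(8u_-;0,R).
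\end{equation*}
Since $T(4u_-;z,R/2)\le CT(8u_-;R)$, the number $f$ of Theorem~\ref{thm-upper} for the ball $B_{R/2}(z)$ is at most $g(Cm(z)/R^s)$.

By Proposition~\ref{prop-key} and property (a), $u\le Cm(z)$ in $B_\rho(z)$ outside a set of measure at most $|B_{\rho/6}|$. Hence $m(z')\le Cm(z)$ if $|z-z'|\le\rho$. A chain of such points gives
\begin{equation*}
m(z)\le Cm_*,\qquad m_*=\inf_{B_{R/2}}u+\Tail(8u_-;0,R).
\end{equation*}
Now Theorem~\ref{thm-upper} in $B_{R/2}$ gives \eqref{eq-upper2}. Covering $B_{R/2}$ by balls $B_\rho(z)$ gives $\mu(B_{R/2})\le CR^{n-s}g(Cm_*/R^s)$. So $\W^\mu(0,R/2)\le\W^\mu(0,\varepsilon R)+Cm_*$, and Theorem~\ref{thm-lower} gives \eqref{eq-lower2}.
\end{proof}

\section{\texorpdfstring{$(s,G)$-capacity and $\cL$-potential}{(s,G)-capacity and L-potential}}\label{sec-cap}

\subsection{The Dirichlet problem}

The energy of $v$ in a bounded open set $D$ is
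\begin{equation*}
\cF_D(v)=\iint_{\R^{2n}\setminus(D^c\times D^c)}G(D^sv)\,k\dd\nu.
\end{equation*}
A bounded function $u$ is a \emph{superminimizer} in an open set $U$ if, for every open $D\Subset U$, the energy $\cF_D(u)$ is finite and $\cF_D(u)\le\cF_D(v)$ for all $v\ge u$ with $v=u$ outside $D$. For the Euler--Lagrange equation of local functionals without upper growth conditions, compare Degiovanni--Marzocchi~\cite{DM09}.

\begin{lemma}\label{lem-EL}
\begin{enumerate}[(i)]
\item Superminimizers are supersolutions.
\item Let $u_i$ be uniformly bounded supersolutions in $U$ that converge a.e.\ to $u$. Then $u$ is a supersolution in $U$ and $\cL u_i\to\cL u$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|u|\le m$, $D\Subset D'\Subset U$, and $0\le\varphi\in C_c^\infty(D)$. Take a Lipschitz function $\psi$ equal to $m$ in $D$ and to $-m$ outside $D'$. For $N\ge0$, the function
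\begin{equation*}
v_N=u\vee(\psi+N\varphi)=(u\vee\psi)+N\varphi
\end{equation*}
has finite energy in $D'$ by \eqref{eq-lattice}. The quotients $t^{-1}[G(D^s(u+t(v_N-u)))-G(D^su)]$, $0<t\le1$, have finite nonnegative integrals with respect to $k\dd\nu$. As $t\downarrow0$ they decrease to $g(D^su)D^s(v_N-u)$. So this limit is integrable and $\cE(u,v_N-u)\ge0$.

For $N=0$ the limit equals $-g(D^su)D^su$ on $D\times D$, which gives the required integrability. Letting $N\to\infty$ in $\cE(u,v_0-u)+N\cE(u,\varphi)\ge0$ gives $\cE(u,\varphi)\ge0$.

(ii) We may assume $0\le u_i<m$. Lemma~\ref{lem-Cacc} with the levels $0,m$ and a covering show that $\iint_{D\times D}g(D^su_i)D^su_i\dd\nu$ is bounded for each $D\Subset U$. By Fatou's lemma the same integral is finite for $u$. For fixed $\varphi\in C_c^\infty(U)$ and large $A$, the bound also shows that the pairs with $|D^su_i|>A$ contribute $O(1/A)$ to $\cE(u_i,\varphi)$, uniformly in $i$. Vitali's convergence theorem for the finite measure $|D^s\varphi|\dd\nu$ gives $\cE(u_i,\varphi)\to\cE(u,\varphi)$.
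\end{proof}

From now on $\Omega$ is bounded and open, and $\Omega_i=\{x:\operatorname{dist}(x,\Omega^c)>1/i\}$.

\begin{lemma}\label{lem-DP}
Let $\vartheta$ be bounded with $\cF_\Omega(\vartheta)<\infty$.
\begin{enumerate}[(i)]
\item For open $D\subset\Omega$, the energy $\cF_D$ has a unique minimizer $P_D\vartheta$ among the functions equal to $\vartheta$ a.e.\ outside $D$. If two such data satisfy $\vartheta\le\vartheta'$ outside $D$, then $P_D\vartheta\le P_D\vartheta'$.
\item Consider $\cF_\Omega$ on the functions that equal $\vartheta$ outside some compact subset of $\Omega$. All minimizing sequences converge in measure to the same function $H\vartheta$. Moreover, $P_{\Omega_i}\vartheta\to H\vartheta$, and $\pm H\vartheta$ are supersolutions in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both classes of competitors are convex. So for a minimizing sequence $v_i$, the integrals of the nonnegative functions
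\begin{equation*}
\tfrac12G(D^sv_i)+\tfrac12G(D^sv_j)-G\big(\tfrac12D^s(v_i+v_j)\big)
\end{equation*}
tend to zero as $i,j\to\infty$. Restrict to $x\in\Omega$ and $y$ in a fixed ball far from $\Omega$, where $v_i=\vartheta$. The energy bound shows that $v_i$ is bounded in $L^1(\Omega)$, and strict convexity of $G$ then shows that $v_i$ is Cauchy in measure. Interlacing two sequences shows that the limit is unique.

In (i) the limit is a minimizer by Fatou's lemma. By \eqref{eq-lattice}, $P_D\vartheta\wedge P_D\vartheta'$ is also a minimizer for the datum $\vartheta$, which proves the comparison. In (ii), $P_{\Omega_i}\vartheta$ is a minimizing sequence. It is uniformly bounded by comparison with constants, so Lemma~\ref{lem-EL} applies.
\end{proof}

Under \eqref{eq-pq}, the competitors of finite energy in (ii) form a dense subset of the class $\vartheta+V_0^{s,G}(\Omega)$ of \cite{KLL25}, on which the energy is continuous. So $H\vartheta$ is then the usual Sobolev solution.

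\subsection{Capacity and potential}

Convexity gives $\cp^\lambda\le\lambda\,\cp^1$ for $\lambda\le1$. Let $\eta\in C_c^\infty(B_{2\rho})$ satisfy $0\le\eta\le1$, $\eta=1$ on $\overline{B_\rho}$ and $|\nabla\eta|\le2/\rho$. By \eqref{eq-alg} and \eqref{eq-kernel},
\begin{equation}\label{eq-ball}
\cp^\lambda(\overline{B_\rho},B_{2\rho})\le\varrho(\lambda\eta)\le C\lambda\rho^{n-s}g(2\lambda/\rho^s).
\end{equation}
In particular, the finiteness of $I(\lambda)$ depends only on small radii.

For a compact subset $K$ of a ball $B$ and $h>0$, we define the \emph{potential} $\mathfrak{R}^h(K,B)=P_{B\setminus K}(h\psi)$, where $\psi\in C_c^\infty(B)$ equals $1$ on $K$. By truncation, it takes values in $[0,h]$ and minimizes $\cF_B$ among the functions that vanish outside $B$ and are at least $h$ a.e.\ on $K$.

\begin{lemma}\label{lem-potential}
The function $v=\mathfrak{R}^h(K,B)$ is a supersolution in $B$, and $\sigma=\cL v$ is supported in $K$. If $K'$ is a compact subset of the interior of $K$ and $B\Subset B'$, then
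\begin{equation*}
\cp^h(K',B')\le\varrho(v)\le\min\{\Lambda^2\cp^h(K,B),\ \Lambda h\sigma(K)\}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $v$ is a superminimizer in $B$. Also $-v$ is a superminimizer in $\R^n\setminus K$, because a competitor $v'\le v$ can be replaced by $v'_+$. So the first assertion follows from Lemma~\ref{lem-EL}.

Mollification does not increase $\varrho$, which gives the first inequality. The bound by $\cp^h(K,B)$ follows from minimality. Finally, take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ near $K$. Lemma~\ref{lem-test}, applied to $v$ and to $-v$, gives
\begin{equation*}
\Lambda^{-1}\varrho(v)\le\cE(v,\eta v)+\cE(v,(1-\eta)v)\le h\sigma(K).\qedhere
\end{equation*}
\end{proof}

The next two lemmas compare measures and capacities in both directions.

\begin{lemma}\label{lem-meas-cap}
Let $v$ be a supersolution in $U$ with $0\le v\le h$, and let $\mu=\cL v$. Then $h\mu(K)\le\Lambda\,\cp^{2h}(K,U)$ for every compact $K\subset U$.
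\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(U)$ with $\phi\ge1$ on $K$. By Lemma~\ref{lem-test} and \eqref{eq-add},
\begin{equation*}
h\mu(K)\le\int(2h\phi-h)_+\dd\mu\le\cE(v,(2h\phi-v)_+)\le\Lambda\varrho(2h\phi).\qedhere
\end{equation*}
\end{proof}

The second is a weak type capacitary inequality, of the kind found in Adams--Hedberg~\cite[Chapter~6]{AH96}. A dilation in space replaces the missing homogeneity of $g$.

\begin{lemma}\label{lem-weak}
For every $\gamma>0$ there are $\beta\in(0,1/4)$ and $C_\gamma$, depending only on $n$, $s_0$, $\Lambda$ and $\gamma$, with the following property. Let $K\subset\overline{B_\rho}$ be compact and let $\mu$ be a nonnegative Radon measure. If $\W^\mu(x,\beta\rho)\ge\gamma$ for all $x$ in a neighborhood of $K$, then $\cp^1(K,B_{2\rho})\le C_\gamma\mu(B_{2\rho})$.
\end{lemma}

\begin{proof}
Let $K_1\subset B_{5\rho/4}$ be a compact neighborhood of $K$ on which the hypothesis holds, and let $\sigma=\cL\mathfrak{R}^1(K_1,B_{3\rho/2})$. Theorem~\ref{thm-lower} gives $\W^{\sigma/C}(x,\varepsilon\rho/4)\le C$ on $K_1$. Choose $L\ge5$ with $CL^{-s_0}<\gamma$ and put $\beta=\varepsilon/(4L)$. For $x\in K_1$,
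\begin{equation*}
\int_0^{\beta\rho}t^sg^{-1}\left(\frac{\sigma(B_{Lt}(x))}{C(Lt)^{n-s}}\right)\frac{\mathrm{d}t}t=L^{-s}\,\W^{\sigma/C}(x,\varepsilon\rho/4)<\W^\mu(x,\beta\rho).
\end{equation*}
So there is $t<\beta\rho$ with $\sigma(B_{5t}(x))\le CL^n\mu(B_t(x))$. Vitali's covering lemma gives $\sigma(K_1)\le CL^n\mu(B_{2\rho})$, and Lemma~\ref{lem-potential} gives $\cp^1(K,B_{2\rho})\le\Lambda\sigma(K_1)$.
\end{proof}

\begin{proof}[Proof of the converse in Corollary~\ref{cor-nabla}]
Let $v=\mathfrak{R}^h(\overline{B_{1/4}},B_1)$ and $\sigma=\cL v$ for the kernel $k\equiv1$. By Lemma~\ref{lem-potential},
\begin{equation*}
h\sigma(\overline{B_{1/4}})\ge\varrho(v)\ge cG(h/3)\ge c'hg(h/6),\qquad c'=c'(n,s).
\end{equation*}
Fix $\Lambda\ge\max\{1,2/c'\}$. For the kernel $k\equiv\Lambda$, the function $v$ is a supersolution with Riesz measure $\Lambda\sigma$. So \eqref{eq-lower2} gives $g^{-1}(2g(h/6))\le Ch$ for all $h>0$, which is \eqref{eq-nabla}.
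\end{proof}

\section{Wiener criterion}\label{sec-Wiener}

In this section $s$ is fixed, $0\in\partial\Omega$, and $D_\rho=\overline{B_\rho}\setminus\Omega$. We write $U_i=\{x:\operatorname{dist}(x,\Omega^c)<1/i\}$, and $C_0$ denotes the constant of Theorem~\ref{thm-upper}.

\subsection{The sufficient condition}\label{sec-suff}

Suppose that $0$ is irregular. After changing the sign of the datum if necessary and adding a constant, we have a datum $\vartheta\ge0$ such that $u=H\vartheta$ satisfies $u_*:=\essliminf_{y\to0}u(y)<\vartheta(0)$. Choose $\gamma>0$ and then $R\in(0,1)$ such that
\begin{equation}\label{eq-setup}
l:=u_*+2\gamma<\vartheta(0),\qquad\vartheta\ge l\ \text{ and }\ u\ge l-3\gamma\ \text{ in }B_R.
\end{equation}
Put $u_i=P_{\Omega_i}\vartheta$, $w_i=u_i\wedge l$ and $w=u\wedge l$. Then $0\le w_i\le l$, and $w_i=l$ in $B_R\setminus\Omega_i$.

Each $w_i$ is a superminimizer in $B_R$. Indeed, its energy in $D\Subset B_R$ is finite, since $\cF_\Omega(u_i)<\infty$ and $w_i$ is constant on $B_R\setminus\Omega$. Let $v\ge w_i$ equal $w_i$ outside $D$. By truncation we may assume $v\le l$. Then $u_i\wedge v=w_i$, and outside $D'=D\cap\Omega_i$ we have $v=w_i$ and $u_i\vee v=u_i$. So \eqref{eq-lattice} and the minimality of $u_i$ give $\cF_{D'}(w_i)\le\cF_{D'}(v)$, and hence $\cF_D(w_i)\le\cF_D(v)$. By Lemma~\ref{lem-EL}, both $w_i$ and $w$ are supersolutions in $B_R$.

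\begin{proposition}\label{prop-suff}
If $0$ is irregular, then $I(\lambda)<\infty$ for some $\lambda>0$.
\end{proposition}

\begin{proof}
Fix $N$ and let $r_j=(\varepsilon/8)^jR$. Since $w_i\to w$ in measure, we can choose $i$ with $\inf_{B_{r_N}}w_i<l-\gamma$. Let $\mu=\cL w_i$, let $a_j$ and $\delta_j$ be given by Lemma~\ref{lem-tails} for $w_i$, and put $f_j=g(320\delta_j/r_j^s)$. Below, $C'$ may depend on $\gamma$, but not on $i$, $j$ or $N$.

Let $j\le N$ and $r_{j+2}<\rho\le r_{j+1}$. For $x\in B_{2r_{j+1}}$ we apply Theorem~\ref{thm-upper} to $w_i-a_j$ in $B_{r_j/2}(x)$. The inner ball is $B_{4r_{j+1}}(x)$, which contains $B_{r_{j+1}}$. So Lemma~\ref{lem-tails} shows that $f\le Cf_j$. It follows that $\mu(B_{4r_{j+1}}(x))\le Cr_j^{n-s}f_j$. If also $x\in U_i$, then $w_i(x)-a_j\ge\gamma$, and therefore
\begin{equation*}
\gamma\le C_0\W^{C_0\mu}(x,\beta\rho)+C'r_j^sg^{-1}(C'f_j).
\end{equation*}
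Here $\beta$ is given by Lemma~\ref{lem-weak} for the value $\gamma/(2C_0)$, and the radii between $\beta\rho$ and $4r_{j+1}$ have been absorbed in the last term.

If the last term is at most $\gamma/2$, then Lemma~\ref{lem-weak} gives $\cp^1(D_\rho,B_{2\rho})\le C'\rho^{n-s}f_j$. Otherwise $g(2\lambda/\rho^s)\le C'f_j$ for all $\lambda$ below a threshold independent of $i$, $j$ and $N$, and we use \eqref{eq-ball}. In both cases, a small $\lambda$ independent of $i$, $j$ and $N$ satisfies
\begin{equation*}
\cp^\lambda(D_\rho,B_{2\rho})\le C'\lambda\rho^{n-s}f_j\le\rho^{n-s}f_j.
\end{equation*}
So the part of $I(\lambda)$ over $(r_{N+2},r_1)$ is at most $C\sum_j\delta_j\le Cl$. Let $N\to\infty$.
\end{proof}

\subsection{The necessary condition}

We first show that a Wiener integral can converge only if points have capacity zero.

\begin{lemma}\label{lem-point}
If $I(\lambda)<\infty$, then $\cp^\lambda(\{0\},B_{2\rho})=0$ for all small $\rho$.
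\end{lemma}

\begin{proof}
Suppose that $M=\cp^\lambda(\{0\},B_{2\rho})>0$. Take $u\in C_c^\infty(B_{2\rho})$ with $u(0)\ge\lambda/2$ and $\varrho(2u)\le2M$. Let $t_i$ be the least $t\ge0$ with $|\{u>t\}|\le|B_{2^{1-i}\rho}|$. Then $t_0=0$ and $t_i\to\max u\ge\lambda/2$. Summing over the $i$ with $t_i<t_{i+1}$, we have
\begin{equation*}
\sum_i(t_{i+1}-t_i)F(t_i,t_{i+1};B_{4\rho})\le\cE(u,u)\le2\Lambda M.
\end{equation*}
So the intervals $(t_i,t_{i+1})$ with flux at most $8\Lambda M/\lambda$ have total length at least $\lambda/4$. Lemma~\ref{lem-iso} bounds the length of each of them. With $A=C\max\{1,1/\lambda\}$, we get
\begin{equation*}
\frac\lambda4\le C\sum_{i=0}^\infty(2^{-i}\rho)^sg^{-1}\left(\frac{AM}{(2^{-i}\rho)^{n-s}}\right)\le CA^{\frac s{n-s}}\int_0^\rho t^sg^{-1}\left(\frac M{t^{n-s}}\right)\frac{\mathrm{d}t}t.
\end{equation*}
In the last step we compared the sum with an integral and rescaled $t$. Since $M\le\cp^\lambda(D_t,B_{2t})$ for $t\le\rho$, the last integral is at most the part of $I(\lambda)$ over $(0,\rho)$. This is impossible for small $\rho$.
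\end{proof}

\begin{proposition}\label{prop-nec}
Suppose that $I(\lambda)<\infty$ for some $\lambda>0$.
\begin{enumerate}[(i)]
\item If $\lambda\ge\lambda_0:=2C_0\Lambda$, or if \eqref{eq-D} holds, then $0$ is irregular.
\item If \eqref{eq-D} holds, then $I(1)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $R>2$ with $\Omega\Subset B_R$ and put $h=\lambda/2$. For $t\le1$ define
\begin{equation*}
M(t)=\cp^\lambda(D_t,B_R),\qquad\omega_A(t)=\int_0^t\rho^sg^{-1}\left(\frac{AM(\rho)}{\rho^{n-s}}\right)\frac{\mathrm{d}\rho}\rho.
\end{equation*}
The function $M$ is non-decreasing and $M(t)\le\cp^\lambda(D_t,B_{2t})$. So $\omega_1$ is finite. Under \eqref{eq-D}, Lemma~\ref{lem-D} shows that $\omega_A$ is finite for every $A$.

For $r\in(0,1)$, let $v_i=\mathfrak{R}^h(\overline{B_r}\setminus\Omega_i,B_R)$ and $\mu_i=\cL v_i$. By comparison, $v_i$ decreases to a limit $v$. By Lemma~\ref{lem-EL}, $v$ is a supersolution in $B_R$ and $\mu_i\to\mu=\cL v$ weakly. Hence $\mu$ is supported in $D_r$, and Lemma~\ref{lem-meas-cap} gives
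\begin{equation}\label{eq-mu}
\limsup_{i\to\infty}\mu_i(\overline{B_t})\le\mu(\overline{B_t})\le\Lambda M(t)/h\quad\text{for }t\le1.
\end{equation}
Lemma~\ref{lem-point} implies that $\cp^h(\overline{B_r},B_R)\to0$ as $r\to0$. By Lemma~\ref{lem-potential}, $\sup_i\varrho(v_i)\to0$ as well. Since $v_i=0$ outside $B_R$, it follows that
\begin{equation}\label{eq-inf}
\lim_{r\to0}\,\sup_i\,\inf_{B_t}v_i=0\quad\text{for each fixed }t>0.
\end{equation}

(i) Theorem~\ref{thm-upper} in $B_t$ and \eqref{eq-mu} give
\begin{equation*}
v(0)\le C_0\,\omega_{\lambda_0/\lambda}(t)+C_0t^sg^{-1}\Big(C_0g\big(160t^{-s}\inf_{B_{\varepsilon t}}v\big)\Big).
\end{equation*}
Under either hypothesis we can choose $t$, and then $r$, so small that $v(0)<h$. The datum $\vartheta=h(1-|x|/r)_+$ satisfies $\vartheta\le v_i$ outside $\Omega_i$. Hence $P_{\Omega_i}\vartheta\le P_{\Omega_i}v_i=v_i$, and so $H\vartheta\le v$. Since $v(0)<\vartheta(0)$, the point $0$ is irregular.

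(ii) Let $\gamma=h/(3C_0)$, take $\beta$ from Lemma~\ref{lem-weak}, and put $L=1+2/\beta$ and $A=C_0\Lambda L^n/h$. Fix $t_0<1/L$ with $\omega_A(Lt_0)<\gamma$. By \eqref{eq-inf} and Theorem~\ref{thm-upper} in $B_{t_0}(x)$, we can fix $r<\varepsilon t_0/2$ so small that
\begin{equation*}
\W^{C_0\mu_i}(x,\varepsilon t_0)\ge2\gamma\quad\text{for all }i\text{ and all }x\in U_i\cap B_r,
\end{equation*}
because $v_i(x)=h$ at these points.

Let $\rho<r/2$ and $x\in U_i\cap B_{2\rho}$. For $t\ge\beta\rho$ we have $B_t(x)\subset B_{Lt}$. By \eqref{eq-mu} and Fatou's lemma for bounded integrands,
\begin{equation*}
\limsup_{i\to\infty}\int_{\beta\rho}^{\varepsilon t_0}t^sg^{-1}\left(\frac{C_0\mu_i(B_{Lt})}{t^{n-s}}\right)\frac{\mathrm{d}t}t\le\omega_A(Lt_0)<\gamma.
\end{equation*}
So for large $i$ we have $\W^{C_0\mu_i}(\cdot,\beta\rho)\ge\gamma$ in $U_i\cap B_{2\rho}$, which is a neighborhood of $D_\rho$. Lemma~\ref{lem-weak} and \eqref{eq-mu} now give $\cp^1(D_\rho,B_{2\rho})\le C'M(2\rho)$, with $C'$ independent of $\rho$. As all the functions $\omega_A$ are finite, $I(1)<\infty$.
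\end{proof}

\subsection{Dependence on the kernel}

\begin{proposition}\label{prop-example}
If \eqref{eq-D} fails, then there is a bounded open set with a boundary point that is irregular for $k\equiv1$ and regular for another kernel.
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ depend only on $n$ and $s$, and $\alpha=s/(n-s)$.

\emph{Step 1: the domain.} There are $z_j\to\infty$ with $\Theta(2z_j)/\Theta(z_j)\to\infty$. Put $X_j=z_j^\alpha\Theta(z_j)$ and $Y_j=g^{-1}(2z_j)$. The definition of $\Theta$ shows that
\begin{equation*}
g^{-1}(z_j)\le1+X_j,\qquad z_j^\alpha(\Theta(2z_j)-\Theta(z_j))\le Y_j.
\end{equation*}
Hence $X_j\to\infty$ and $Y_j/X_j\to\infty$. Define $r_j$ by $r_j^{-s}=(X_jY_j)^{1/2}$. Then $r_j\to0$ and $r_j^sX_j\to0$. Moreover, for each fixed $a>0$,
\begin{equation}\label{eq-flat}
z_j\le g(a/r_j^s)\le2z_j\quad\text{for all large }j.
\end{equation}
Let $\beta=\beta(n,s)<1/4$ be small. Passing to a subsequence, we may assume that $r_1<1/4$, $2r_{j+1}\le\beta r_j$ and $\sum_jr_j^sX_j<\infty$. Let $E_j$ be a closed ball of radius $\beta r_j$ centered on $\partial B_{3r_j/2}$, and set
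\begin{equation*}
\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_jE_j\Big).
\end{equation*}

\emph{Step 2: the origin is irregular for $k\equiv1$.} Let $\lambda_0$ correspond to $\Lambda=1$. For $r_j\le\rho<r_{j-1}$ we have $D_\rho\subset E_j\cup\overline{B_{\beta r_j}}$. We use the sum of the cut-off functions of these two balls. If $\beta$ is small, then \eqref{eq-ball} and \eqref{eq-flat} give, for large $j$,
\begin{equation*}
\cp^{\lambda_0}(D_\rho,B_{2\rho})\le C(\beta r_j)^{n-s}z_j\le r_j^{n-s}z_j.
\end{equation*}
By Fubini's theorem,
\begin{equation*}
\int_{r_j}^{r_{j-1}}\rho^sg^{-1}\left(\frac{r_j^{n-s}z_j}{\rho^{n-s}}\right)\frac{\mathrm{d}\rho}\rho\le\frac{r_{j-1}^s}s+\frac1s\int_{\{t>1:\,g(t)<z_j\}}\left(\frac{r_j^{n-s}z_j}{g(t)}\right)^\alpha\mathrm{d}t=\frac{r_{j-1}^s+r_j^sX_j}s.
\end{equation*}
So $I(\lambda_0)<\infty$, and Proposition~\ref{prop-nec}~(i) applies.

\emph{Step 3: a density bound for the second kernel.} Let $k=1$ on $\Omega\times\Omega$ and $k=\Lambda$ elsewhere. Suppose that $0$ is irregular for this kernel, and take $l$, $\gamma$, $R$, $w_i$ and $w$ as in Section~\ref{sec-suff}. We claim that
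\begin{equation}\label{eq-dens}
|B_\rho\cap\{w<l-\gamma\}|\ge c\rho^n\quad\text{for all small }\rho,
\end{equation}
with $c$ independent of $\Lambda$.

Let $\widetilde w_i$ equal $w_i$ in $B_R$ and $-m$ outside $B_R$, where $m$ is so large that
\begin{equation}\label{eq-m}
\int_{\R^n\setminus B_R}\left[g\Big(\frac m{|x-y|^s}\Big)-\Lambda g\Big(\frac l{|x-y|^s}\Big)\right]\frac{\mathrm{d}y}{|x-y|^{n+s}}\ge0\quad\text{for all }x\in B_{R/2}.
\end{equation}
Let $\varphi$ vanish outside $B_{R/2}$ and satisfy $0\le\varphi\le l-w_i$. We compare the change that adding $\varphi$ causes in the energy of $\widetilde w_i$ for the kernel $1$ with the change it causes in the energy of $w_i$ for the kernel $k$. Pairs in $(B_R\cap\Omega)^2$ contribute equally to both. On the other pairs in $B_R^2$ the integrand does not increase, since $w_i=l$ on $B_R\setminus\Omega$, and the second energy gives these pairs the larger weight. By convexity and \eqref{eq-m}, pairs with a point outside $B_R$ also contribute at least as much to the first change as to the second.

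The second change is nonnegative, and hence so is the first. Since competitors may be truncated at $l$, the function $\widetilde w_i$ is a superminimizer in $B_{R/2}$ for the kernel $1$. By Lemma~\ref{lem-EL}, its limit is a supersolution for that kernel. Corollary~\ref{cor-density} now gives \eqref{eq-dens}.

\emph{Step 4: the origin is regular for large $\Lambda$.} Let $\eta$ be the cut-off in \eqref{eq-ball} for $\rho=r_j$, with $j$ large, and put $\psi=l-3\gamma+3\gamma\eta$. We test the inequality for $w$ with $\varphi=(\psi-w\vee(l-3\gamma))_+$. By \eqref{eq-setup}, $\varphi=(\psi-w)_+$ in $B_R$.

By \eqref{eq-add}, \eqref{eq-ball} and \eqref{eq-flat}, pairs in $(B_R\cap\Omega)^2$ contribute at most $\varrho(3\gamma\eta)\le C\gamma r_j^{n-s}z_j$ to $\cE(w,\varphi)$. Pairs with a point outside $B_R$ contribute $O(r_j^n)$ as $j\to\infty$. The remaining pairs have a point in $B_R\setminus\Omega$, where $w=l$ and $\varphi=0$, so their integrand is nonpositive. Among them we keep those with $x\in B_{r_j}\cap\{w<l-\gamma\}$ and $y\in E_j$. For these, $\varphi(x)\ge\gamma$ and $|x-y|\le3r_j$. Using \eqref{eq-flat} and \eqref{eq-dens}, we arrive at
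\begin{equation*}
0\le\cE(w,\varphi)\le(C-c\Lambda\beta^n)\,\gamma r_j^{n-s}z_j+O(r_j^n).
\end{equation*}
If $\Lambda=\Lambda(n,s)$ is large, this fails for large $j$. Hence $0$ is regular for $k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-Wiener} and~\ref{thm-tests}]
Theorem~\ref{thm-tests} follows from Propositions~\ref{prop-suff} and~\ref{prop-nec}~(i).

Assume \eqref{eq-D}. If $0$ is irregular, then $I(\lambda)<\infty$ for some $\lambda$ by Proposition~\ref{prop-suff}, and so $I(1)<\infty$ by Proposition~\ref{prop-nec}~(ii). If $I(1)<\infty$, then $0$ is irregular by Proposition~\ref{prop-nec}~(i). Thus (i) implies (ii) in Theorem~\ref{thm-Wiener}. Since $I(1)$ does not involve the kernel, (ii) implies (iii). Finally, (iii) implies (i) by Proposition~\ref{prop-example}.
\end{proof}

\appendix

\section{Two elementary inequalities}

Lemma~\ref{lem-iso} is a variant of the fractional isoperimetric inequality with the factor $1-s$ due to Bourgain--Brezis--Mironescu~\cite{BBM02}. We prove it one scale at a time.

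\begin{proof}[Proof of Lemma~\ref{lem-iso}]
Constants here depend only on $n$ and $\kappa$. By symmetry, assume $|B\setminus P|\le\rho^n$. Put $v=\tau_{a,b}(u)$ and
\begin{equation*}
\Delta_t=\{(x,y)\in B\times B:|x-y|<t\},\qquad V(t)=\iint_{\Delta_t}|v(x)-v(y)|\dd x\dd y.
\end{equation*}
Define $L$ by $|B_{L/2}|=2\rho^n$. For $x\in B$, the set $B\cap B_L(x)$ either equals $B$ or contains a ball of radius $L/2$. In both cases $|P\cap B_L(x)|\ge\kappa\rho^n$. Hence $V(L)\ge\kappa^2\rho^{2n}$. Dividing the segment from $x$ to $y$ into $N$ equal parts shows that $V(Nt)\le N^{n+1}V(t)$. Therefore
\begin{equation*}
V(t)\ge c_1t^{n+1}\rho^{n-1}\quad\text{for }t\le L.
\end{equation*}

The pairs in $\Delta_t$ with $v(x)\ne v(y)$ have measure at most $2\rho^n|B_t|$. So for small $c_2$, those with $|v(x)-v(y)|\le c_2t/\rho$ account for at most half of this lower bound. The others satisfy $|D^su|\ge c_2(b-a)t^{1-s}/\rho$. If $L^{1-s}/2<t^{1-s}<L^{1-s}$, we conclude that
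\begin{equation*}
\iint_{\Delta_t}g(|D^su|)\,|v(x)-v(y)|\dd x\dd y\ge\frac{c_1}2t^{n+1}\rho^{n-1}g\left(c\frac{b-a}{\rho^s}\right).
\end{equation*}
Multiply by $(1-s)t^{-n-s-1}$ and integrate over this range of $t$. The left-hand side becomes at most $\Lambda F(a,b;B)$, while on the right $(1-s)\int t^{-s}\dd t=L^{1-s}/2$.
\end{proof}

The last lemma is the only place where \eqref{eq-D} is used in proving the Wiener criterion.

\begin{lemma}\label{lem-D}
Assume \eqref{eq-D}, and let $M:(0,1]\to[0,\infty)$ be non-decreasing. If
\begin{equation*}
\int_0^1t^sg^{-1}\left(\frac{AM(t)}{t^{n-s}}\right)\frac{\mathrm{d}t}t
\end{equation*}
is finite for $A=1$, then it is finite for every $A>0$.
\end{lemma}

\begin{proof}
Put $\alpha=s/(n-s)$ and $M(t)=M(1)$ for $t>1$. Let $E_z=\{t>0:M(t)\ge zt^{n-s}\}$. The integral in the lemma is finite if and only if
\begin{equation*}
\int_0^\infty t^{s-1}\left(g^{-1}\Big(\frac{AM(t)}{t^{n-s}}\Big)-1\right)_+\mathrm{d}t=\int_1^\infty\int_{E_{g(\xi)/A}}t^{s-1}\dd t\dd\xi
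\end{equation*}
is finite. Set $m(z)=z^\alpha(\sup E_z)^s$, with $\sup\emptyset=0$. Then $m\le M(1)^\alpha$. If $t\in E_z$ and $z'<z$, the monotonicity of $M$ gives $[t,(z/z')^{1/(n-s)}t]\subset E_{z'}$. Hence $m$ is non-increasing and, with $c=c(n,s)$,
\begin{equation*}
cz^{-\alpha}m(2z)\le\int_{E_z}t^{s-1}\dd t\le s^{-1}z^{-\alpha}m(z).
\end{equation*}
It therefore suffices to show that the finiteness of $\int_1^\infty m(g(\xi)/b)g(\xi)^{-\alpha}\dd\xi$ does not depend on $b>0$. With $Z(y)=\sup\{z:m(z)>y\}\in[0,\infty]$, this integral equals
\begin{equation*}
\int_0^{M(1)^\alpha}\Theta(bZ(y))\dd y.
\end{equation*}
The claim now follows from \eqref{eq-D}.
\end{proof}

\end{document}
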